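\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\loc}{\mathrm{loc}}
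\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Parabolic Anderson Model in the Hyperbolic Space with White Noise: Quenched Asymptotics and Finite-Time Explosion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the almost sure behaviour of the parabolic Anderson model (PAM) on $\HH^d$ when the potential is a spatial white noise of intensity $\sigma^2$. Let $Q$ be the ground state of $\Delta Q-Q+Q^3=0$ on $\RR^d$. On $\HH^2$, the renormalised solution with constant initial data satisfies
\[
\log u(t,x)\sim \frac{4\sigma^4}{27\|Q\|_2^4}\,t^3 .
\]
On $\HH^3$ it is finite before the deterministic time $T^*=\|Q\|_2^2/\sigma^2$ and infinite everywhere after it, while the fundamental solution survives exactly twice as long. Both results are cases of one theorem for Gaussian potentials whose covariance has a singularity of order $\alpha\in[0,3]$. For $\alpha<3$ the growth exponent is $(5-\alpha)/(3-\alpha)$, and we also locate the associated polymer at every fixed fraction of its lifetime.
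\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The problem and main results}

We study the equation
\begin{equation}\label{eq:PAM}
\partial_t u=\Delta u+\xi\cdot u,\qquad u(0,\cdot)\equiv1
\end{equation}
on the hyperbolic space $\HH^d$, $d\geqslant2$, of curvature $-1$. For a regular, time-independent Gaussian potential, Geng, Wang and Xu \cite{GWX25} proved that $\log u(t,x)$ grows like an explicit multiple of $t^{5/3}$. They asked what happens for singular potentials, and singled out white noise on $\HH^2$ as the main open case. We answer this question for the following class.

\begin{ass}\label{ass}
$\xi$ is a centred Gaussian random distribution on $\HH^d$. Its covariance kernel $\gamma$ is of one of the following two types, with $\sigma>0$.
\begin{itemize}
\item[\rm(W)] $d\in\{2,3\}$ and $\gamma=\sigma^2\delta$, so that $\xi$ is a white noise. We then set $\alpha\triangleq d$ and $r_0\triangleq0$.
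\item[\rm(R)] $\gamma$ is a function of the distance $r$. It is continuous on $(0,\infty)$, vanishes for $r>r_0$, and satisfies $r^\alpha\gamma(r)\to\sigma^2$ as $r\to0$, where $0\leqslant\alpha\leqslant3$ and $\alpha<d$.
\end{itemize}
\end{ass}

Examples of type (R) with $\alpha>0$ are obtained by convolving white noise with a truncation of $r^{-(d+\alpha)/2}$.

In general \eqref{eq:PAM} has to be renormalised. Let $u_\eps$ be the Feynman--Kac solution for the potential $\xi_\eps-c_\eps$, where $\xi_\eps$ is a mollification of $\xi$ and the $c_\eps$ are suitable constants. In Section~\ref{sec:local} we let $\eps\to0$ on each ball with Dirichlet boundary condition, and then let the ball increase to $\HH^d$. This defines the solution $u(t,x)$ and the fundamental solution $p_t(x,y)$, a priori with values in $(0,\infty]$.

Let $Q$ be the unique positive radial $H^1(\RR^d)$-solution of $\Delta Q-Q+Q^3=0$. Numerically, $\|Q\|_2^2\approx11.7$ for $d=2$ and $\|Q\|_2^2\approx18.9$ for $d=3$.

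\begin{thm}[White noise]\label{thm:white}
Under {\rm(W)}, the following hold almost surely for all $x,y\in\HH^d$.
\begin{enumerate}
\item[\rm(i)] If $d=2$, then $u$ and $p$ are finite at all positive times, and
\[
\lim_{t\to\infty}\frac{\log u(t,x)}{t^3}=\frac{4\sigma^4}{27\|Q\|_2^4},\qquad
\lim_{t\to\infty}\frac{\log p_t(x,y)}{t^3}=\frac{\sigma^4}{27\|Q\|_2^4}.
\]
\item[\rm(ii)] If $d=3$ and $T^*\triangleq\|Q\|_2^2/\sigma^2$, then
\[
u(t,x)\ \begin{cases}<\infty,&0<t<T^*,\\=\infty,&t>T^*,\end{cases}\qquad
p_t(x,y)\ \begin{cases}<\infty,&0<t<2T^*,\\=\infty,&t>2T^*.\end{cases}
\]
\end{enumerate}
\end{thm}

To state the general result, define for $\phi\in H^1(\RR^d)$
\[
J(\phi)\triangleq\sigma^2\int\phi^4\quad\text{under (W)},\qquad
J(\phi)\triangleq\sigma^2\iint\frac{\phi(x)^2\phi(y)^2}{|x-y|^\alpha}\,dx\,dy\quad\text{under (R)},
\]
and put
\begin{equation}\label{eq:q}
q\triangleq\frac1{2(d-1)}\inf_{\phi\neq0}\frac{\big(\|\nabla\phi\|_2^2+\|\phi\|_2^2\big)^2}{J(\phi)}.
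\end{equation}
The Sobolev and Hardy--Littlewood--Sobolev inequalities show that $J$ is continuous on $H^1$ and that $q>0$. When $\alpha<3$, we set
\[
\beta\triangleq\frac{5-\alpha}{3-\alpha},\qquad
\ell_*\triangleq\Big(\frac2{(5-\alpha)q}\Big)^{\frac1{3-\alpha}},\qquad
L^*\triangleq\sup_{\ell>0}\{\ell^2-q\ell^{5-\alpha}\}=\frac{\ell_*^2}{\beta}.
\]
Finally, let $T^*\triangleq\infty$ if $\alpha<3$, and $T^*\triangleq q$ if $\alpha=3$.

\begin{thm}\label{thm:main}
Let Assumption~\ref{ass} hold.
\begin{enumerate}
\item[\rm(i)] Almost surely, for all $x,y$, the value $u(t,x)$ is finite for $t<T^*$ and infinite for $t>T^*$. The value $p_t(x,y)$ is finite for $0<t<2T^*$ and infinite for $t>2T^*$.
\item[\rm(ii)] If $\alpha<3$, then almost surely, for all $x,y$,
\[
\lim_{t\to\infty}t^{-\beta}\log u(t,x)=L^*,\qquad\lim_{t\to\infty}t^{-\beta}\log p_t(x,y)=2^{1-\beta}L^*.
\]
\item[\rm(iii)] Almost surely, $u$ is the minimal non-negative solution of the renormalised equation on $[0,T^*)$, and there is no non-negative solution on $[0,t]$ for any $t>T^*$. As $\eps\to0$, we have $u_\eps(t,\cdot)\to u(t,\cdot)$ locally uniformly in probability if $t<T^*$, and $u_\eps(t,x)\to\infty$ in probability if $t>T^*$.
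\end{enumerate}
\end{thm}

Under (W), the infimum in \eqref{eq:q} is attained at $Q$ \cite{Wei83,Kwo89}, and the Pohozaev identities give $\|Q\|_{H^1}^2=\|Q\|_4^4=\frac4{4-d}\|Q\|_2^2$. Since $(d-1)(4-d)=2$ for $d=2,3$, we get $q=\|Q\|_2^2/\sigma^2$. Thus Theorem~\ref{thm:white} is a special case of Theorem~\ref{thm:main}.

Our last result identifies the trajectories responsible for the growth. Fix a base point $o$. For $\theta\in(0,1]$, the position at time $\theta t$ of the polymer of length $t$ started at $o$ has law
\[
\pi_{\theta,t}(dx)\triangleq\frac{p_{\theta t}(o,x)\,u((1-\theta)t,x)}{u(t,o)}\,dx .
\]

\begin{thm}\label{thm:polymer}
Let $\alpha<3$, $\nu\triangleq\frac{4-\alpha}{3-\alpha}$ and $r_\theta\triangleq2\ell_*\min\{\theta,\frac1{5-\alpha}\}$. Almost surely, for every $\theta\in(0,1]$ and $a>0$,
\[
\limsup_{t\to\infty}\,t^{-\beta}\log\pi_{\theta,t}\Big(\Big\{x:\ \big|t^{-\nu}d(o,x)-r_\theta\big|>a\Big\}\Big)<0 .
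\]
\end{thm}

For white noise on $\HH^2$, the polymer therefore moves away from $o$ at constant speed during the first third of its lifetime. It then stays at distance $\big(\frac{4}{9q}+o(1)\big)t^2$.

\begin{rem}
For $\alpha=0$ we have $q^{-1}=2(d-1)\sigma^2$, so $\beta=5/3$ and $L^*=3\cdot2^{4/3}5^{-5/3}((d-1)\sigma^2)^{2/3}$. For a continuous potential the constants $c_\eps$ converge, and they only change $u$ by a factor $e^{ct}$. Hence Theorem~\ref{thm:main} contains the main theorem of \cite{GWX25}. That theorem is not used in our proof.
\end{rem}

\subsection{Background and motivation}

On $\RR^d$, the quenched asymptotics of the PAM was obtained in \cite{GKM00} for regular Gaussian potentials, in \cite{Che14} for covariance singularities of order $\alpha<2$, and in \cite{KPvZ22} for planar white noise. Hairer and Labb\'e \cite{HL15,HL18} constructed solutions for all times with white noise on $\RR^2$ and $\RR^3$. The top eigenvalues of the corresponding Anderson Hamiltonians in large boxes were analysed in \cite{CvZ21,HsL23}. In all these cases a rougher potential only changes a power of $\log t$ in the growth rate. Exponential volume growth turns these logarithms into powers of $t$, so it is natural to ask whether the equation remains globally solvable.

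\medskip
\textit{Main novelty.} The answer is negative for white noise on $\HH^3$. There, a linear equation with a stationary potential, which is well posed on every bounded domain for all times, has a finite and deterministic lifespan. This is an almost sure statement. It is distinct from the finite-time divergence of moments, which already occurs on $\RR^2$ \cite{Mat22}. Below the critical order $\alpha=3$, we obtain the exact growth rate.

The proofs in \cite{GWX25} rely on pointwise values of $\xi$ along Brownian paths, which are not available here. We replace them by two estimates involving only the quadratic form of $\Delta+\xi$.

\medskip
\textit{Related works.} The closest earlier work is \cite{GWX25}. Two ideas come from there: the optimal strategy is to travel along a geodesic and then wait at a peak, and peaks are too sparse to reduce the cost of the journey. Annealed asymptotics for regular potentials on $\HH^d$ are in \cite{GX25}. Noise that is white in time is studied on $\HH^d$ in \cite{GO25}, and potentials with double-exponential tails on trees in \cite{HKS21}. For white noise on compact surfaces, see \cite{Mou22,BDM22}.

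Our local construction follows the exponential transform of \cite{HL15} and its versions for quadratic forms \cite{GUZ20,MvZ22,MO23}. We claim no novelty for that method. We include a proof because we need an isometry-invariant version with finite range of dependence.

\subsection{Outline of the proof}

Put $k\triangleq4-\alpha$. We begin with a heuristic computation. The top eigenvalue of $\Delta+\xi$ in a unit ball exceeds $\ell^2$ with probability about $e^{-(d-1)q\ell^k}$. Hence the nearest such ball lies at distance about $q\ell^k$. Travelling there at speed $v$ costs $v/4$ per unit length, and forfeits a reward of $\ell^2/v$ per unit length. The best speed is $v=2\ell$, which suggests
\begin{equation}\label{eq:heur}
\log u(t,o)\approx\sup_{\ell}\big\{t\ell^2-q\ell^{k+1}\big\}.
\end{equation}
For $k>1$ the right hand side is $L^*t^\beta$. For $k=1$ both terms are quadratic in $\ell$, and the supremum becomes infinite as soon as $t>q$.

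\subsubsection{The lower asymptotics}
We need a peak of almost maximal height that is joined to $o$ by a corridor in which the renormalised noise is uniformly controlled. A moment argument produces such a configuration with probability at least $e^{-bR}$, where $R$ is the length of the corridor and $b$ is arbitrarily small. By Gaussian isoperimetry, a typical environment then differs from such a configuration by a small Cameron--Martin shift. Combining a moment bound with concentration in this way is a device familiar from random graphs \cite{Fri90}. We then carry a small bump function along the corridor, and bound $\log u$ from below by an entropy inequality in the spirit of Nash \cite{Nas58}.

\subsubsection{The upper asymptotics}
We use exponentially weighted $L^2$ estimates, as in the methods of Agmon \cite{Agm82} and Davies \cite{Dav87}. A radial weight would give the wrong constant, since there are high peaks at every radius. Instead we use a random distance $\rho$ in which crossing a peak is free, and show that $\rho$ is close to the hyperbolic distance. The weight is $S(t,\rho(x))$, where $S$ is the value function of the optimisation behind \eqref{eq:heur}. This one estimate gives existence, the upper bounds and Theorem~\ref{thm:polymer}.

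\subsection{Comparison with the Euclidean situation}

On $\RR^d$, the nearest peak of height $\ell^2$ lies at a distance that is exponential in $\ell^k$. The analogue of \eqref{eq:heur} is then of order $t(\log t)^{2/k}$, and the journey does not contribute at leading order.

On $\HH^d$ the peaks have the same Euclidean shape, because their width $1/\ell$ tends to zero. This explains why $Q$ appears. However, the cost of the journey is now comparable to the reward. It is paid once in $u(t,x)$ and twice in $p_t(x,y)$, which accounts for the two growth constants and the two explosion times.

When $\alpha=3$, the highest peaks at distance $R$ have height of order $R^2$. The explosion resembles that of the heat equation with the deterministic potential $|x|^2$, although here it is caused by a very sparse set.

\subsection{Further questions}

\begin{enumerate}
\item \textit{The critical time.} We do not decide whether $u(T^*,x)$ is finite, nor how $u$ behaves as $t\uparrow T^*$. This should depend on lower order terms in the eigenvalue tail.
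\item \textit{Rougher potentials.} For $3<\alpha<4$, formula \eqref{eq:heur} suggests instantaneous explosion. We do not carry out the renormalisation in that range.
\end{enumerate}

\subsection*{Organisation of the article}
Section~\ref{sec:local} defines the renormalised equation, and Section~\ref{sec:peaks} describes the height and sparsity of the peaks. Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:upper} proves the upper bounds and completes the proofs of the theorems. The stochastic estimates needed for renormalisation are in Appendix~\ref{app}.

\subsection*{Notation}
We write $|x|\triangleq d(o,x)$, $B_r\triangleq B(o,r)$ and $k\triangleq4-\alpha\in[1,4]$. We use that $\mathrm{vol}(B_r)\asymp e^{(d-1)r}$ for $r\geqslant1$. For a radial kernel $a$, put $(a*f)(x)\triangleq\int a(d(x,y))f(y)\,dy$. Such operators commute with each other and with $\Delta$. Constants $c,C$ may change from line to line.

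\section{The renormalised equation}\label{sec:local}

We realise $\xi$ as the canonical variable on $H^{-d}_\loc(\HH^d)$. For $\eps\in(0,1]$, let $\eta_\eps$ be a smooth radial probability kernel supported in $\{r\leqslant\eps\}$ with $\eta_\eps\leqslant C\eps^{-d}$, and put $\xi_\eps\triangleq\eta_\eps*\xi$. The following is proved in Appendix~\ref{app}.

\begin{prop}\label{prop:model}
For $\eps\in(0,1]$ there are constants $c_\eps$, smooth random functions $W_\eps,F^0_\eps$ and smooth random vector fields $F_\eps$ with the following properties.
\begin{enumerate}
\item[\rm(i)] $e^{2W_\eps}\big(\Delta W_\eps+|\nabla W_\eps|^2+\xi_\eps-c_\eps\big)=\dv F_\eps+F_\eps^0$.
\item[\rm(ii)] The triple $(W_\eps,F_\eps,F^0_\eps)$ is a continuous function of $\xi$ that commutes with isometries. Its value at $x$ depends only on $\xi|_{B(x,5)}$.
\item[\rm(iii)] The triples are tight in $C^{1/4}_\loc$. As $\eps\to0$ they converge in probability in this space to a limit $(W_0,F_0,F_0^0)$ that does not depend on the mollifier.
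\end{enumerate}
\end{prop}

From now on $\eps\in[0,1]$, and we often omit it from the notation. Let
\[
\cN_\eps(x)\triangleq\|W\|_{C^{1/4}(B(x,2))}+\sup_{B(x,2)}\big(|F|+|F^0|\big).
\]
These variables form a tight family in $(\eps,x)$, and $\cN_\eps(x)$ depends only on $\xi|_{B(x,7)}$.

Let $f=e^Wv$ and $g=e^Ww$ with $v,w\in H^1_\loc$, one of them compactly supported. Define
\[
\cE(f,g)\triangleq\int\Big(e^{2W}\nabla v\cdot\nabla w+F\cdot\nabla(vw)-F^0vw\Big),\qquad\cE(f)\triangleq\cE(f,f).
\]
For $\eps>0$, property (i) and integration by parts show that $\cE$ is the form of $-\Delta-\xi_\eps+c_\eps$. If $|W|,|F|,|F^0|\leqslant M$ on the support of $f$, then
\begin{equation}\label{eq:basic}
\Big|\cE(f)-\int e^{2W}|\nabla v|^2\Big|\leqslant C_M\|f\|_2\big(\|e^W\nabla v\|_2+\|f\|_2\big).
\end{equation}
For Lipschitz $\Phi$, the product rule gives
\begin{equation}\label{eq:product}
\cE(f,\Phi^2f)=\cE(\Phi f)-\int|\nabla\Phi|^2f^2 .
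\end{equation}

\begin{defn}
A \emph{solution} on $I\times D$, with $I$ an interval and $D$ open, is a function $w\in C(I;L^2_\loc(D))$ with $e^{-W}w\in L^2_\loc(I;H^1_\loc(D))$ such that $\frac d{ds}\langle w_s,f\rangle=-\cE(w_s,f)$ weakly for every compactly supported $f\in e^WH^1(D)$.
\end{defn}

Let $D$ be a ball. By \eqref{eq:basic}, the form $\cE$ on $e^WH_0^1(D)$ is closed and bounded below, and has compact resolvent. Let $P_t^{D}=P_t^{\eps,D}$ be its semigroup on $L^2(D)$, and put
\[
\lambda(D)=\lambda_\eps(D)\triangleq\sup\big\{-\cE(f):\ f\in e^WH_0^1(D),\ \|f\|_2=1\big\}.
\]

\begin{lem}\label{lem:conv}
As $\eps\to0$, we have $\lambda_\eps(D)\to\lambda_0(D)$, and $P_t^{\eps,D}\to P_t^{0,D}$ in operator norm, both in probability. The semigroups preserve positivity and increase with $D$.
\end{lem}
\begin{proof}
Pass to a subsequence along which the convergence in Proposition~\ref{prop:model} is almost sure. For large $\mu$, let $\cA_\eps:H_0^1(D)\to H^{-1}(D)$ represent the form
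\[
(v,w)\mapsto\cE(e^Wv,e^Ww)+\mu\int e^{2W}vw .
\]
These operators are uniformly coercive and converge in norm. Hence so do the resolvents $e^{W_\eps}\cA_\eps^{-1}e^{W_\eps}$, which gives the first assertion. The second follows from the Feynman--Kac formula for $\eps>0$, and passes to the limit.
\end{proof}

\begin{lem}[Harnack inequality]\label{lem:harnack}
Let $r,\tau>0$. Every non-negative solution $w$ on $(0,\infty)\times B_{r+2}$ has a continuous version, and
\begin{equation}\label{eq:harnack}
\|w_s\|_{C^\kappa(B_r)}\leqslant C\inf_{B_r}w_{s+\tau}\qquad\text{for all }s\geqslant\tau .
\end{equation}
The constants $\kappa,C>0$ depend only on $r$, on $\tau$ (locally uniformly), and on a bound for the $C^{1/4}(B_{r+2})$-norms of $W,F,F^0$.
\end{lem}
\begin{proof}
Let $\phi=e^Wv\geqslant0$ be a ground state in $B_{r+2}$. Its eigenvalue $\lambda$ is bounded in terms of the data by \eqref{eq:basic}. In the weak sense,
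\[
\dv(e^{2W}\nabla v+Fv)-F\cdot\nabla v+(F^0-\lambda e^{2W})v=0 .
\]
This is a uniformly elliptic equation in divergence form with H\"older coefficients. The elliptic Harnack inequality and the interior $C^1$ estimate \cite[Theorem 8.20 and Section 8.11]{GT01} show that $v$ is positive and $C^1$. After normalising $v(o)=1$, the functions $v$, $1/v$ and $\nabla v$ are bounded on $B_{r+1}$ in terms of the data.

Testing the equation for $v$ against $vab$ gives
\[
\cE(\phi a,\phi b)=\int\phi^2\,\nabla a\cdot\nabla b-\lambda\int\phi^2ab
\]
for $a\in H^1_\loc$ and compactly supported $b\in H^1$. Hence $a_s\triangleq e^{-\lambda s}w_s/\phi$ is a weak solution of $\phi^2\partial_sa=\dv(\phi^2\nabla a)$. For a time-independent weight bounded above and below, non-negative solutions of such an equation satisfy Moser's parabolic Harnack inequality and interior H\"older estimate, with constants depending on the weight only through these bounds \cite{SC92}. This proves \eqref{eq:harnack}.
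\end{proof}

By the lemma and the semigroup property, $P_t^D$ has a continuous symmetric kernel $p_t^D$, which is a solution in each variable.

\begin{defn}
Put $p_t\triangleq\sup_np_t^{B_n}$, and $P_tf(x)\triangleq\int p_t(x,y)f(y)\,dy$ for $f\geqslant0$. The functions in our theorems are $p_t$ and $u(t,\cdot)\triangleq P_t1$ for $\eps=0$. For $\eps>0$, $P_t1$ is the Feynman--Kac solution $u_\eps(t,\cdot)$.
\end{defn}

By monotone convergence, $(P_t)$ is a symmetric semigroup on $[0,\infty]$-valued functions. Moreover,
\begin{equation}\label{eq:harnack2}
\sup_{B_r}P_sf\leqslant C\inf_{B_r}P_{s+\tau}f\qquad(s\geqslant\tau),
\end{equation}
and the same inequality holds for $p_s$ in each variable.

\section{Almost sure behaviour of the peaks}\label{sec:peaks}

Let $\cH$ be the Cameron--Martin space of $\xi$, and put $[\varphi]\triangleq\langle\varphi,\gamma*\varphi\rangle^{1/2}$. Convolution with $\gamma$ is a bounded non-negative operator on $L^2$, and it commutes with the contraction $\eta_\eps*$. Therefore
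\[
|\langle h,\varphi\rangle|\leqslant\|h\|_\cH[\varphi],\qquad\|\gamma*\varphi\|_\cH=[\varphi],\qquad\|\eta_\eps*h\|_\cH\leqslant\|h\|_\cH .
\]
Suppose that $g$ is supported in a ball of radius $r$. In normal coordinates at its centre, the quantities $\|g\|_2$, $\|\nabla g\|_2$ and $[g^2]^2$ agree with their Euclidean versions $\|g\|_2$, $\|\nabla g\|_2$ and $J(g)$, up to factors that tend to $1$ as $r\to0$, uniformly in $g$.

We use the Gaussian isoperimetric inequality \cite{Bor75} in the following form.

\begin{lem}[Borell]\label{lem:borell}
Let $a,b\geqslant0$, and let $\cO$ be a closed set with $\P(\cO)\geqslant e^{-a^2/2}$. With probability at least $1-e^{-b^2/2}$, one can write $\xi=\xi^0+h$ with $\xi^0\in\cO$ and $\|h\|_\cH\leqslant a+b$.
\end{lem}

\subsection{Height of the peaks}

For white noise in Euclidean boxes, the counterpart of the next estimate is due to \cite{CvZ21,HsL23}.

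\begin{lem}\label{lem:tail}
For each $q'<q$ there is a constant $C$ such that, for all $x$, $\ell\geqslant0$ and $\eps\in[0,1]$,
\[
\P\big(\lambda_\eps(B(x,1))>\ell^2\big)\leqslant Ce^{-(d-1)q'\ell^k}.
\]
\end{lem}
\begin{proof}
By invariance and Lemma~\ref{lem:conv}, we may take $x=o$ and $\eps>0$. Rescaling \eqref{eq:q} gives
\begin{equation}\label{eq:GN}
2(d-1)q\,\ell^kJ(\phi)\leqslant\big(\|\nabla\phi\|_2^2+\ell^2\|\phi\|_2^2\big)^2,\qquad\phi\in H^1(\RR^d).
\end{equation}
Choose $M$ so that $\P(\cN_\eps(o)\leqslant M)\geqslant e^{-1/2}$ for all $\eps$, and fix a small $\delta>0$. Suppose that $\xi=\xi^0+h$, where $\cN_\eps(o)\leqslant M$ for $\xi^0$ and
\[
\|h\|_\cH^2\leqslant2(d-1)q(1-\delta)^4\ell^k .
\]
Let $W$ and $\cE^0$ be the objects built from $\xi^0$.

If $r=r(\delta,M)$ is small, then $W$ is almost constant on balls of radius $r$ in $B_2$. For $v$ supported in such a ball, \eqref{eq:GN} yields
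\[
\langle\eta_\eps*h,e^{2W}v^2\rangle\leqslant\|h\|_\cH\,[e^{2W}v^2]\leqslant(1-\delta)\int e^{2W}\big(|\nabla v|^2+\ell^2v^2\big).
\]
Now let $v\in H_0^1(B_1)$. Apply this bound to the functions $\chi_jv$, where $\sum_j\chi_j^2=1$ on $B_1$ and each $\chi_j$ is supported in such a ball. Since $\sum_j|\nabla(\chi_jv)|^2=|\nabla v|^2+v^2\sum_j|\nabla\chi_j|^2$, the same bound holds for $v$ with $\ell^2$ replaced by $\ell^2+C$. Together with \eqref{eq:basic}, this gives, for $f=e^Wv$,
\[
-\cE(f)=-\cE^0(f)+\langle\eta_\eps*h,f^2\rangle\leqslant\big((1-\delta)\ell^2+C\big)\|f\|_2^2 .
\]
Thus $\lambda_\eps(B_1)\leqslant\ell^2$ once $\ell$ is large. By Lemma~\ref{lem:borell}, the decomposition of $\xi$ exists outside an event of probability at most
\[
\exp\Big(-\tfrac12\big(\sqrt{2(d-1)q}\,(1-\delta)^2\ell^{k/2}-1\big)^2\Big).
\]
Taking $\delta$ small completes the proof.
\end{proof}

\subsection{Sparsity of the peaks}

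Let $\cZ\ni o$ be a maximal $\frac12$-separated subset of $\HH^d$. Choose smooth functions $\chi_z$, $z\in\cZ$, supported in $B(z,1)$, with $\sum_z\chi_z^2=1$ and $\sum_z|\nabla\chi_z|^2\leqslant C_0$. Put
\[
\lambda_z\triangleq\lambda_\eps(B(z,1)),\qquad\Lambda(x)\triangleq C_0+\max\{\lambda_z^+:\ z\in\cZ,\ d(x,z)<1\}.
\]
Summing \eqref{eq:product} over $\Phi=\chi_z$ gives the usual localisation bound
\begin{equation}\label{eq:IMS}
-\cE(f)\leqslant\int\Lambda f^2\qquad\text{for all compactly supported }f\in e^WH^1 .
\end{equation}

\begin{prop}\label{prop:rho}
Let $\delta\in(0,\frac1{10})$ and $q_\delta\triangleq(1-3\delta)q$. For each $\eps\in[0,1]$ there are a random Lipschitz function $\rho\geqslant0$ and a finite random variable $M$, whose laws are tight in $\eps$, such that
\begin{enumerate}
\item[\rm(i)] $(1-2\delta)|x|-M\leqslant\rho(x)\leqslant|x|$, and $|\nabla\rho|\leqslant1-\delta$ a.e.;
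\item[\rm(ii)] $\nabla\rho=0$ a.e.\ on $\{\Lambda>M\}$;
\item[\rm(iii)] $\Lambda\leqslant(\rho/q_\delta)^{2/k}+M$.
\end{enumerate}
\end{prop}
\begin{proof}
Call $z\in\cZ$ \emph{high} if $\lambda_z>M_0$, where the constant $M_0$ is chosen below. Let $\cB$ be the union of the open balls $B(z,1)$ over all high $z$. Let $\rho_0(x)$ be the infimum, over Lipschitz paths from $o$ to $x$, of the length of the part of the path outside $\cB$. Put $\rho\triangleq(1-\delta)\rho_0$. The function $\rho_0$ is $1$-Lipschitz, vanishes at $o$, and is locally constant on $\cB$. This gives (ii) for any $M\geqslant M_0+C_0$, and all of (i) except the lower bound.

Join $z,z'\in\cZ$ by an edge if $d(z,z')<2$. This graph has bounded degree, so at most $C^n$ connected sets of size $n$ contain $o$. By the finite range of dependence, any $m$ points of $\cZ$ include at least $m/C$ points for which the $\lambda_z$ are independent. Fix $\kappa>0$. The probability that some connected set of size $n$ containing $o$ has more than $\kappa n$ high points is then at most
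\[
(2C)^n\,\P(\lambda_o>M_0)^{\kappa n/C}.
\]
This is at most $e^{-n}$ for large $M_0$, uniformly in $\eps$. Hence there is a tight variable $M_1$ such that every finite connected set $\cA\ni o$ has at most $\kappa|\cA|+M_1$ high points.

Consider a path from $o$ to $x$, and let $l$ be its length outside $\cB$. Let $\cA$ be the set of $z\in\cZ$ such that $B(z,1)$ meets the path. This set is connected and contains $o$. If $b$ is its number of high points, then
\[
|x|\leqslant l+2b,\qquad|\cA|\leqslant C(l+b+1).
\]
The first inequality holds because the distance to $o$ takes every value in $[0,|x|]$ along the path, and each ball accounts for an interval of length at most $2$. For the second, take $z\in\cA$ with $|z|\geqslant2$ and at distance at least $3$ from all high points of $\cA$. The path has length at least $1$ in $B(z,2)\setminus\cB$, and the balls $B(z,2)$ have bounded overlap.

It follows that $b\leqslant\kappa C(l+b+1)+M_1$. For small $\kappa$ we obtain $|x|\leqslant(1+\delta)l+C(M_1+1)$. This proves (i).

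Finally, apply Lemma~\ref{lem:tail} with $q'\in((1-\delta)q,q)$. For $n\geqslant0$,
\[
\sum_{z\in\cZ}\P\Big(\lambda_z>\Big(\frac{|z|+n}{(1-\delta)q}\Big)^{2/k}\Big)\leqslant Ce^{-n}.
\]
So the reverse inequalities hold for all $z$ with some tight random $n$. Since $(1-\delta)(1-2\delta)>1-3\delta$, assertion (iii) follows from (i) after enlarging $M$.
\end{proof}

\section{The lower asymptotics}\label{sec:lower}

The aim of this section is the following form of the lower bound in \eqref{eq:heur}.

\begin{thm}\label{thm:lower}
Let $\eps=0$ and $\delta\in(0,\frac1{10})$. There are $c,\ell_0>0$ such that, for each $\ell\geqslant\ell_0$ and $t\geqslant q\ell^{k-1}$, with probability at least $1-e^{-c\ell^k}$,
\[
\min\big\{\|P_t\1_{B_1}\|_1,\ \|P_t\1_{B_1}\|_2\big\}\geqslant\exp\big((1-8\delta)t\ell^2-q\ell^{k+1}\big).
\]
\end{thm}

Throughout the section $\delta$ is fixed. The symbol $o(1)$ refers to $\ell\to\infty$, uniformly in $t$, in $\eps$ and in the environments considered.

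\subsection{A peak at the end of a regular corridor}

The infimum in \eqref{eq:q} may be restricted to smooth, strictly positive functions: replace $\phi$ by $|\phi|$ and convolve with a narrow Gaussian. We can therefore choose such a function $U$ and a large $A$ so that the profiles
\[
\phi_\theta(x)\triangleq\big(1-|x|^2/A^2\big)_+^2\,U(x)^\theta,\qquad x\in\RR^d,\ \theta\in[0,1],
\]
satisfy
\begin{equation}\label{eq:profiles}
\|\nabla\phi_0\|_2^2\leqslant\delta\|\phi_0\|_2^2,\qquad\|\phi_1\|_2=1,\qquad\|\phi_1\|_{H^1}^4\leqslant2(1+\delta)(d-1)q\,J(\phi_1).
\end{equation}

Put $R\triangleq(1+3\delta)q\ell^k$. Choose $N\geqslant ce^{(d-1)R}$ points $z_1,\dots,z_N\in\partial B_R$ with mutual distances larger than $r_0+2$. Fix normal coordinates at each $z_i$, and define
\[
g_i^\theta\triangleq\phi_\theta\big(\ell\exp_{z_i}^{-1}(\cdot)\big),\qquad
\varphi_i\triangleq\frac{(g_i^1)^2}{\|g_i^1\|_2^2},\qquad
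h_i\triangleq a\,\gamma*\varphi_i,\qquad a\triangleq\frac{\ell^{2-\alpha}\|\phi_1\|_{H^1}^2}{J(\phi_1)} .
\]
Since $[\varphi_i]^2=(1+o(1))\ell^\alpha J(\phi_1)$, we have
\begin{equation}\label{eq:hi}
\langle h_i,\varphi_i\rangle=(1+o(1))\,\ell^2\|\phi_1\|_{H^1}^2,\qquad
\tfrac12\|h_i\|_\cH^2\leqslant(1+\delta+o(1))(d-1)q\ell^k .
\end{equation}
Let $\cO_i=\cO_i(M,\eps)$ be the closed set of environments for which $\cN_\eps(x)\leqslant M$ at every point $x$ of the geodesic $[o,z_i]$ whose distance from $o$ is an integer.

\begin{lem}\label{lem:plant}
For every $\kappa>0$ there are $M,c>0$ such that the following holds for all large $\ell$ and each $\eps\in(0,1]$. With probability at least $1-e^{-cR}$, there is an index $i$ such that
\[
\xi=\xi^0+h_i+h,\qquad\xi^0\in\cO_i,\qquad\|h\|_\cH\leqslant\kappa\sqrt R .
\]
\end{lem}
\begin{proof}
Recall the Lov\'asz local lemma \cite[Chapter 5]{AS16}. Suppose that each of $n$ events is independent of the family of all but $D$ of the others, and has probability at most $y(1-y)^D$. Then with probability at least $(1-y)^n$ none of them occurs. Apply this to the events $\{\cN_\eps(x)>M\}$ along $[o,z_i]$. Given $b>0$, tightness lets us choose $M$ so that $\P(\cO_i)\geqslant e^{-bR}$ for all $R\geqslant1$ and all $\eps$.

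Let
\[
Y_i\triangleq\exp\big(a\langle\xi,\varphi_i\rangle-\tfrac12\|h_i\|_\cH^2\big),\qquad Y\triangleq\frac1N\sum_iY_i,\qquad\cO\triangleq\bigcup_i(\cO_i+h_i).
\]
By the Cameron--Martin formula,
\[
\E[Y\1_\cO]=\frac1N\sum_i\P(\xi+h_i\in\cO)\geqslant e^{-bR}.
\]
The $Y_i$ are independent, identically distributed, and have mean one. Put $p\triangleq1+\delta$. Subadditivity and concavity of $y\mapsto y^{p-1}$ give
\[
\E Y^p=N^{-p}\sum_i\E\Big[Y_i\Big(Y_i+\sum_{j\ne i}Y_j\Big)^{p-1}\Big]\leqslant N^{1-p}e^{p(p-1)\|h_1\|_\cH^2/2}+1 .
\]
Since $(1+\delta)^2<1+3\delta$, \eqref{eq:hi} shows that $\frac p2\|h_1\|_\cH^2\leqslant\log N$ for large $\ell$. Thus $\E Y^p\leqslant2$. With $p'$ the conjugate exponent, H\"older's inequality yields
\[
\P(\cO)\geqslant(e^{-bR}/2)^{p'}\geqslant e^{-2p'bR}
\]
for large $\ell$. Apply Lemma~\ref{lem:borell} with both parameters equal to $2\sqrt{p'bR}$, having chosen $b$ so that $4\sqrt{p'b}\leqslant\kappa$.
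\end{proof}

\subsection{An entropy inequality}

\begin{lem}\label{lem:entropy}
Let $\eps>0$, and let $w$ be a positive classical solution. Let $f_s\geqslant0$ be $C^1$ in $(s,x)$ and compactly supported in the domain of $w$, with $\|f_s\|_2=1$. On $\{f_s>0\}$ put $G_s\triangleq\log(w_s/f_s)$, and let $H(s)\triangleq\int f_s^2G_s$. If
\begin{equation}\label{eq:speed}
\Big|\int\partial_s(f_s^2)\,G_s\Big|\leqslant v\,\|f_s\nabla G_s\|_2,
\end{equation}
then $H'(s)\geqslant-\cE(f_s)-v^2/4$.
\end{lem}
\begin{proof}
Integration by parts gives $\int f^2\Delta w/w=\|f\nabla G\|_2^2-\|\nabla f\|_2^2$. Since $\int f\partial_sf=0$, we obtain
\[
H'=\int\partial_s(f^2)\,G+\|f\nabla G\|_2^2-\cE(f).
\]
Now use $y^2-vy\geqslant-v^2/4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $\kappa>0$ be a small constant fixed below, and work on the event of Lemma~\ref{lem:plant}. Take $\eps>0$ so small, depending on $\ell$, that $\|\eta_\eps*h_i-h_i\|_\cH\leqslant\kappa\sqrt R$. Then
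\[
\xi_\eps=\xi^0_\eps+h_i+\tilde h,\qquad\|\tilde h\|_\cH\leqslant2\kappa\sqrt R .
\]
Let $W$ and $\cE^0$ be the objects built from $\xi^0$. We apply Lemma~\ref{lem:entropy} to $w_s\triangleq P_s^{\eps,B_{R+1}}\1_{B_1}$, the solution in the actual environment $\xi$, and to
\[
f_s\triangleq e^Wg_s/n_s,\qquad n_s\triangleq\|e^Wg_s\|_2 .
\]

To define $g_s$, let $\omega$ be the geodesic from $o$ to $z_i$, run at speed $2\ell$. It arrives at time $s_1\triangleq R/(2\ell)$. Put $s_2\triangleq s_1+\ell^{-2}$, and note that $s_2<t$ for large $\ell$. As $\phi_0$ is radial, we may set
\[
g_s\triangleq\begin{cases}
\phi_0\big(\ell\,d(\cdot,\omega_s)\big),&0\leqslant s\leqslant s_1\quad\text{(travelling)},\\[1mm]
g_i^{\ell^2(s-s_1)},&s_1\leqslant s\leqslant s_2\quad\text{(changing shape)},\\[1mm]
g_i^1,&s_2\leqslant s\leqslant t\quad\text{(staying)}.
\end{cases}
\]

\medskip
\textit{Estimates valid at all times.} The support of $g_s$ is a ball of radius $A/\ell$. It is contained in some $B(x,2)$ with $\cN_\eps(x)\leqslant M$ for $\xi^0$. The oscillation of $W$ on it is therefore $o(1)$, and $f_s=(1+o(1))g_s/\|g_s\|_2$ pointwise. If $\phi_\theta$ is the current profile, \eqref{eq:basic} gives
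\begin{equation}\label{eq:E0}
\cE^0(f_s)=\ell^2\Big(\frac{\|\nabla\phi_\theta\|_2^2}{\|\phi_\theta\|_2^2}+o(1)\Big).
\end{equation}
Moreover $[f_s^2]\leqslant C\ell^{\alpha/2}$ for large $\ell$, with $C$ independent of $\kappa$ and $M$. Since $k+\alpha=4$, we can fix $\kappa$ so that
\begin{equation}\label{eq:shifts}
|\langle\tilde h,f_s^2\rangle|\leqslant\delta\ell^2,\qquad|\langle h_i,f_s^2\rangle|\leqslant C\ell^2 .
\end{equation}
These are the terms in $\cE(f_s)=\cE^0(f_s)-\langle h_i+\tilde h,f_s^2\rangle$.

The weight $\phi_0^2=e^{-V}$ satisfies $\mathrm{Hess}\,V\geqslant8A^{-2}$ on its support. By \cite{BL76}, it satisfies a Poincar\'e inequality with constant $A^2/8$. In normal coordinates rescaled by $\ell$, the measure $f_s^2\,dx$ has density comparable to $\phi_0^2$. Hence, with $\bar G\triangleq\int f_s^2G_s$,
\begin{equation}\label{eq:poincare}
\|f_s(G_s-\bar G)\|_2\leqslant C\ell^{-1}\|f_s\nabla G_s\|_2 .
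\end{equation}
Finally, since $\int\partial_s(f_s^2)=0$ and $\int f_s^2(G_s-\bar G)=0$,
\begin{equation}\label{eq:flux}
\int\partial_s(f_s^2)\,G_s=n_s^{-2}\int e^{2W}\,\partial_s(g_s^2)\,(G_s-\bar G).
\end{equation}

\medskip
\textit{Travelling.} Replace $e^{2W}$ by the constant $e^{2W(\omega_s)}$ in \eqref{eq:flux}. Since $\|\partial_sg_s\|_2\leqslant C\ell^2\|g_s\|_2$, the Cauchy--Schwarz inequality and \eqref{eq:poincare} bound the error by $o(\ell)\|f_s\nabla G_s\|_2$.

Let $b$ be the Killing field generating the translations along $\omega$. Then $\partial_sg_s=-b\cdot\nabla g_s$ and $\dv b=0$. On the support of $g_s$ we have $|b|\leqslant2\ell\cosh(A/\ell)$. After an integration by parts, the main term equals
\[
n_s^{-2}e^{2W(\omega_s)}\int g_s^2\,b\cdot\nabla G_s .
\]
Thus \eqref{eq:speed} holds with $v=(2+o(1))\ell$.

The pairing $\langle h_i,f_s^2\rangle$ vanishes unless $d(\omega_s,z_i)\leqslant r_0+2$, and this lasts for a time $O(1/\ell)$. From \eqref{eq:profiles}, \eqref{eq:E0} and \eqref{eq:shifts} we obtain
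\[
H(s_1)-H(0)\geqslant-(1+4\delta)\ell^2s_1-C\ell .
\]

\medskip
\textit{Changing shape.} Now $|\partial_sg_s|\leqslant C\ell^2g_s$. By \eqref{eq:poincare} and \eqref{eq:flux}, condition \eqref{eq:speed} holds with $v=C\ell$. Also $\cE(f_s)\leqslant C\ell^2$. Therefore $H(s_2)-H(s_1)\geqslant-C$.

\medskip
\textit{Staying.} Here $v=0$ and $f_s^2=(1+o(1))\varphi_i$. As $\gamma$ is non-negative at short distances, $\langle h_i,f_s^2\rangle=(1+o(1))\langle h_i,\varphi_i\rangle$. By \eqref{eq:hi}, \eqref{eq:E0} and \eqref{eq:shifts},
\[
H'(s)\geqslant\ell^2\big(\|\phi_1\|_{H^1}^2-\|\nabla\phi_1\|_2^2-\delta-o(1)\big)\geqslant(1-2\delta)\ell^2 .
\]

\medskip
\textit{Conclusion.} We have $\|f_s\|_\infty\leqslant C\ell^{d/2}$, and $w_0=1$ near the support of $f_0$. Hence $H(0)\geqslant-C\log\ell$. Recall that $2s_1\ell^2=(1+3\delta)q\ell^{k+1}$ and $q\ell^{k+1}\leqslant t\ell^2$. Adding the three contributions gives
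\[
H(t)\geqslant(1-7\delta)t\ell^2-q\ell^{k+1}-C\ell .
\]
By Jensen's inequality,
\[
e^{H(t)}\leqslant\langle f_t,w_t\rangle\leqslant\min\big\{\|w_t\|_2,\ C\ell^{d/2}\|w_t\|_1\big\}.
\]
Since $t\ell^2\geqslant q\ell^2$, the errors are at most $\delta t\ell^2$ for large $\ell$. This proves the required bound for $P_t^{\eps,B_{R+1}}\1_{B_1}$, with probability at least $1-e^{-cR}$, for each sufficiently small $\eps$. Let $\eps\to0$ using Lemma~\ref{lem:conv}, and recall that $P_t\geqslant P_t^{B_{R+1}}$. \qed

\subsection{The lower bounds in Theorem~\ref{thm:main}}\label{sec:lowerconseq}

By symmetry and the semigroup property,
\[
\|P_t\1_{B_1}\|_1=\int_{B_1}u(t,x)\,dx,\qquad\|P_t\1_{B_1}\|_2^2=\iint_{B_1\times B_1}p_{2t}(x,y)\,dx\,dy .
\]

Let $\alpha<3$. Apply Theorem~\ref{thm:lower} at integer times $t$, with $\ell=\ell_*t^{1/(k-1)}$. Then $q\ell^{k-1}=2t/(k+1)\leqslant t$, and the exponent in the theorem is $(L^*-8\delta\ell_*^2)t^\beta$. The exceptional probabilities are summable. The Borel--Cantelli lemma and \eqref{eq:harnack2}, followed by $\delta\to0$, give almost surely, for all $x,y$,
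\[
\liminf_{t\to\infty}t^{-\beta}\log u(t,x)\geqslant L^*,\qquad\liminf_{t\to\infty}t^{-\beta}\log p_t(x,y)\geqslant2^{1-\beta}L^* .
\]

Let $\alpha=3$, and fix a rational $t>q$. Choose $\delta$ with $(1-8\delta)t>q$, and let $\ell\to\infty$. Both integrals above are then almost surely infinite. By \eqref{eq:harnack2}, $u(s,\cdot)\equiv\infty$ for all $s>t$, and $p_s\equiv\infty$ for all $s>2t$. Letting $t\downarrow q$ proves the explosion statements in Theorem~\ref{thm:main}(i).

\section{The matching upper asymptotics}\label{sec:upper}

\subsection{The value function}

For $0\leqslant s<T^*$ and $r\geqslant0$, define
\[
S(s,r)\triangleq\sup\big\{s\ell^2+r\ell-q\ell^{k+1}:\ \ell\geqslant(r/q)^{1/k}\big\}.
\]

\begin{lem}\label{lem:S}
The supremum is attained at a unique point $\ell(s,r)$, which is continuous, non-decreasing in $s$ and strictly increasing in $r$. The function $S$ is $C^1$ and non-decreasing in both variables, with $S(0,\cdot)=0$ and
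\begin{equation}\label{eq:HJ}
\partial_sS=\ell(s,r)^2\geqslant\max\big\{(\partial_rS)^2,\ (r/q)^{2/k}\big\}.
\end{equation}
If $\alpha<3$, then $S(ts,t^\nu r)=t^\beta S(s,r)$ and $S(1,0)=L^*$. Moreover, $\ell(1,0)=\ell(1-\theta,r_\theta)=\ell_*$ for $\theta\in(0,1]$.
\end{lem}
\begin{proof}
The $\ell$-derivative of the expression in braces is $2s\ell+r-(k+1)q\ell^k$. It is concave in $\ell$, non-negative at $0$, and tends to $-\infty$. Let $\ell_1$ be its largest zero, and put $\ell_0\triangleq(r/q)^{1/k}$. Then $\ell(s,r)=\max\{\ell_0,\ell_1\}$, which gives the first assertion.

Where $\ell_1>\ell_0$, we have $\partial_sS=\ell_1^2$ and $\partial_rS=\ell_1$. Where $\ell_1\leqslant\ell_0$, we have $S=s\ell_0^2$ and $2s\ell_0\leqslant kr$. In that region, for $r>0$,
\[
\partial_sS=\ell_0^2,\qquad\partial_rS=\frac{2s\ell_0^2}{kr}\leqslant\ell_0,
\]
with equality on the interface $\ell_0=\ell_1$. Both derivatives tend to zero at points where $\ell(s,r)=0$. This proves that $S$ is $C^1$ and satisfies \eqref{eq:HJ}.

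The scaling relation follows by substituting $t^{1/(k-1)}\ell$ for $\ell$. Finally, recall that $(k+1)q\ell_*^{k-1}=2$. Thus $\ell_1(1-\theta,r)=\ell_*$ exactly when $r=2\theta\ell_*$, and $\ell_0(r)=\ell_*$ exactly when $r=2\ell_*/(k+1)$. The smaller of these two values is $r_\theta$.
\end{proof}

We write $S^\delta$, $\ell^\delta$ and $T^\delta$ for the objects $S$, $\ell$ and $T^*$ with $q$ replaced by $q_\delta$. They converge to the original ones as $\delta\to0$.

\subsection{The main weighted estimate}

Fix $\delta\in(0,\frac1{10})$ and $\eps\in[0,1]$, and let $\rho$ and $M$ be as in Proposition~\ref{prop:rho}. For $\mu\geqslant0$, put
\[
\Psi^\mu_s(x)\triangleq S^\delta(s,\rho(x))+\mu|x|,\qquad M_\mu\triangleq M+\mu^2/\delta .
\]

\begin{prop}\label{prop:weighted}
For $f\geqslant0$ and $s_0,s\geqslant0$ with $s_0+s<T^\delta$,
\begin{equation}\label{eq:weighted}
\big\|e^{-\Psi^\mu_{s_0+s}}P_sf\big\|_2\leqslant e^{M_\mu s}\big\|e^{-\Psi^\mu_{s_0}}f\big\|_2 .
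\end{equation}
\end{prop}
\begin{proof}
We first check that, almost everywhere,
\begin{equation}\label{eq:super}
-\partial_s\Psi^\mu+|\nabla\Psi^\mu|^2+\Lambda\leqslant M_\mu .
\end{equation}
Where $\Lambda\leqslant M$, convexity and \eqref{eq:HJ} give
\[
|\nabla\Psi^\mu|^2\leqslant\big((1-\delta)\partial_rS^\delta+\mu\big)^2\leqslant(\partial_rS^\delta)^2+\mu^2/\delta\leqslant\partial_sS^\delta+\mu^2/\delta .
\]
Where $\Lambda>M$, we have $\nabla\rho=0$, so $|\nabla\Psi^\mu|\leqslant\mu$. There we also have $\Lambda\leqslant(\rho/q_\delta)^{2/k}+M\leqslant\partial_sS^\delta+M$. This proves \eqref{eq:super}.

Let $w_s\triangleq P_s^{B_n}(f\wedge n)$, and let $\Phi$ be Lipschitz in space and time. By \eqref{eq:product} and \eqref{eq:IMS},
\begin{equation}\label{eq:energy}
\frac12\frac d{ds}\|\Phi w\|_2^2=\int\big(\Phi\,\partial_s\Phi+|\nabla\Phi|^2\big)w^2-\cE(\Phi w)\leqslant\int\big(\Phi\,\partial_s\Phi+|\nabla\Phi|^2+\Lambda\Phi^2\big)w^2 .
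\end{equation}
For $\Phi=e^{-\Psi^\mu_{s_0+s}}$, the right hand side is at most $M_\mu\|\Phi w\|_2^2$. Apply Gr\"onwall's inequality and let $n\to\infty$.
\end{proof}

Since $e^{-d|x|}\in L^2(\HH^d)$, the choice $f=1$, $s_0=0$, $\mu=d$ gives
\begin{equation}\label{eq:uL2}
\big\|e^{-\Psi^d_s}u(s,\cdot)\big\|_2\leqslant Ce^{M_ds},\qquad s<T^\delta .
\end{equation}
Combining \eqref{eq:weighted} with \eqref{eq:harnack2}, we also get
\begin{equation}\label{eq:pointwise}
\sup_{B_r}P_sf\leqslant C\exp\big(S^\delta(s_0+s+\tau,r)+M_\mu s\big)\big\|e^{-\Psi^\mu_{s_0}}f\big\|_2
\end{equation}
whenever $s\geqslant\tau$ and $s_0+s+\tau<T^\delta$. The random constant $C$ does not depend on $s$, $s_0$ or $f$.

\subsection{Completing the proof of Theorem~\ref{thm:main}}

\textit{Parts (i) and (ii).} Let $\eps=0$, and let $\delta$ run through a sequence tending to zero. Taking $f=1$, $s_0=0$ and $\mu=d$ in \eqref{eq:pointwise} gives
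\[
\sup_{B_r}u(t,\cdot)\leqslant C\exp\big(S^\delta(t+\tau,r)+M_dt\big).
\]
Next take $s_0=\mu=0$, and the supremum over $f\geqslant0$ with $\|f\|_2=1$. This bounds $\|p_t(x,\cdot)\|_2$ for $x\in B_r$. By the Cauchy--Schwarz inequality,
\[
\sup_{B_r\times B_r}p_{2t}\leqslant C\exp\big(2S^\delta(t+\tau,r)+2Mt\big).
\]
As $\tau$ and $\delta$ are arbitrarily small, both quantities are finite for $0<t<T^*$. If $\alpha<3$, scaling and continuity give $t^{-\beta}S^\delta(t+1,r)\to S^\delta(1,0)$ as $t\to\infty$, and $S^\delta(1,0)\to L^*$ as $\delta\to0$. Together with Section~\ref{sec:lowerconseq}, this proves (i) and (ii).

\medskip
\textit{Part (iii).} Fix $t<T^*$, and choose $\delta$ with $t<T^\delta$. For $\eps\in[0,1]$, put $u^n(s)\triangleq P_s^{\eps,B_n}1$. If $m>n$, then $w\triangleq u^m-u^n$ is a solution in $B_n$ with zero initial data, and $0\leqslant w\leqslant u^m$. Inequality \eqref{eq:energy} applies to $w$ with
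\[
\Phi=\zeta e^{-\Psi_s^{d+1}},\qquad\zeta(x)\triangleq\min\{1,(n-1-|x|)_+\}.
\]
The derivatives of $\zeta$ contribute the additional term
\[
\int\big(|\nabla\zeta|^2+2|\nabla\zeta||\nabla\Psi_s^{d+1}|\big)e^{-2\Psi_s^{d+1}}w^2\leqslant Cne^{-2n}\big\|e^{-\Psi^d_s}u^m(s)\big\|_2^2 .
\]
Here we used that $\partial_rS^\delta\leqslant\ell^\delta\leqslant C(1+r)$ for $s\leqslant t$. By \eqref{eq:uL2} and Gr\"onwall's inequality, for $n\geqslant r+2$,
\begin{equation}\label{eq:cauchy}
\sup_{s\leqslant t}\|u^m(s)-u^n(s)\|_{L^2(B_r)}^2\leqslant C(M,r,t,\delta)\,ne^{-2n}.
\end{equation}

The identity in \eqref{eq:energy} with a fixed cut-off, together with \eqref{eq:basic}, now shows that $e^{-W}u^n$ is also Cauchy in $L^2([0,t];H^1_\loc)$. Hence $u$ is a solution on $[0,T^*)$.

Since $M$ is tight in $\eps$, \eqref{eq:cauchy} and Lemma~\ref{lem:conv} give $u_\eps(t,\cdot)\to u(t,\cdot)$ in $L^2_\loc$, in probability. Lemma~\ref{lem:harnack}, combined with \eqref{eq:uL2} at a slightly later time, makes the functions $u_\eps(t,\cdot)$ equicontinuous with probability arbitrarily close to one. The convergence is therefore locally uniform.

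The same argument gives $P_t^{\eps,B_n}1(x)\to P_t^{0,B_n}1(x)$ in probability for every $t>0$ and $x\in B_n$. If $t>T^*$, the limit tends to infinity with $n$. Since $u_\eps(t,x)\geqslant P_t^{\eps,B_n}1(x)$, it follows that $u_\eps(t,x)\to\infty$ in probability.

Finally, let $\eps=0$, and let $\tilde u$ be a non-negative solution on $[0,t]\times\HH^d$ with $\tilde u(0)=1$, for any $t>0$. The function $w\triangleq(u^n-\tilde u)_+$ lies between $0$ and $u^n$, so it belongs to $e^WH_0^1(B_n)$ for almost every time. Testing the equation for $u^n-\tilde u$ against $w$ gives
\[
\frac12\frac d{ds}\|w\|_2^2=-\cE(w)\leqslant\lambda(B_n)\|w\|_2^2 .
\]
Hence $w=0$ for every $n$, and so $\tilde u\geqslant u$. This proves minimality, and it rules out $t>T^*$. \qed

\subsection{Proof of Theorem~\ref{thm:polymer}}

For a Borel set $E$, we have $u(t,o)\,\pi_{\theta,t}(E)=P_{\theta t}\big[\1_E\,u((1-\theta)t,\cdot)\big](o)$. Let $b\geqslant0$. Apply \eqref{eq:pointwise} with $s_0=bt$ and $\mu=d$, and then \eqref{eq:uL2}. This gives
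\begin{equation}\label{eq:pi}
\begin{split}
\log\big(u(t,o)\,\pi_{\theta,t}(E)\big)\leqslant{}&t^\beta\big(S^\delta(b+\theta,0)+o(1)\big)\\
&+\sup_{x\in E}\big\{S^\delta((1-\theta)t,\rho(x))-S^\delta(bt,\rho(x))\big\}.
\end{split}
\end{equation}
Below we use that $\log u(t,o)=(S(1,0)+o(1))t^\beta$, that $\partial_sS=\ell^2$, and the monotonicity of $\ell$.

First let $E=\{|x|\geqslant rt^\nu\}$ with $r>r_\theta$. For large $t$, we have $\rho\geqslant(1-3\delta)rt^\nu$ on $E$. Take $b=1-\theta+\kappa$ in \eqref{eq:pi}, and let $t\to\infty$ and then $\delta\to0$. We obtain
\[
\limsup_{t\to\infty}t^{-\beta}\log\pi_{\theta,t}(E)\leqslant\kappa\big(\ell(1+\kappa,0)^2-\ell(1-\theta,r)^2\big).
\]
This is negative for small $\kappa>0$, because $\ell(1-\theta,r)>\ell_*=\ell(1,0)$.

Next let $E=\{|x|\leqslant rt^\nu\}$ with $0<r<r_\theta$, so that $\ell(1-\theta,r)<\ell_*$. If $\theta<1$, the choice $b=1-\theta-\kappa$ gives the bound
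\[
\kappa\big(\ell(1-\theta,r)^2-\ell(1-\kappa,0)^2\big),
\]
which is again negative for small $\kappa$.

If $\theta=1$, then \eqref{eq:weighted} with $s_0=\mu=0$ and the symmetry of $P_{\kappa t}$ give
\[
\|P_{\kappa t}\1_E\|_2\leqslant\exp\big(t^\beta S^\delta(\kappa,r)+M\kappa t\big)\,\mathrm{vol}(E)^{1/2}.
\]
Here $\log\mathrm{vol}(E)=O(t^\nu)=o(t^\beta)$. Apply \eqref{eq:pointwise} to $P_{(1-\kappa)t}[P_{\kappa t}\1_E](o)$, and let $t\to\infty$ and then $\delta\to0$. The resulting bound is
\[
S(1-\kappa,0)+S(\kappa,r)-S(1,0)\leqslant\kappa\big(\ell(\kappa,r)^2-\ell(1-\kappa,0)^2\big),
\]
which is negative for small $\kappa$. \qed

\appendix

\section{Proof of Proposition~\ref{prop:model}}\label{app}

We write $\cC^s$ for the local H\"older--Besov spaces, and $\kappa>0$ for an arbitrarily small exponent that may change from line to line. Vector fields are treated componentwise in a smooth orthonormal frame. We use two standard facts \cite{BCD11,GT01}.
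\begin{itemize}
\item Multiplication is continuous from $\cC^s\times\cC^{s'}$ to $\cC^{s'}$ if $s'<0<s+s'$.
\item Interior elliptic regularity gains two derivatives in this scale.
\end{itemize}

\subsection{Kernel estimates}

Let $K$ be the Green function of $-\Delta$, multiplied by a smooth radial cut-off that equals $1$ near $r=0$ and is supported in $\{r<1\}$. Then
\[
-\Delta(K*f)=f-\psi*f
\]
for a smooth radial kernel $\psi$ supported in $\{r<1\}$, and $|K'(r)|\lesssim r^{1-d}$.

Put $X=X_\eps\triangleq K*\xi_\eps$. The covariance of $X_\eps$ and $X_{\eps'}$ is the smooth, compactly supported radial kernel $\Gamma\triangleq K*K*\gamma*\eta_\eps*\eta_{\eps'}$. It satisfies
\[
-\Delta\Gamma=(K-\psi*K)*\gamma*\eta_\eps*\eta_{\eps'} .
\]
Since $\alpha\leqslant3$, the right hand side is $O(r^{-1})$, uniformly in $\eps,\eps'$. If $d=2$, it is $O(r^{-\kappa})$. It converges for $r>0$ as $\eps,\eps'\to0$. The radial form of the Laplacian gives
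\[
\Gamma'(r)=(\sinh r)^{1-d}\int_0^r\Delta\Gamma(s)(\sinh s)^{d-1}ds,\qquad\Gamma''=\Delta\Gamma-(d-1)\coth r\;\Gamma' .
\]
Consequently,
\begin{equation}\label{eq:Gamma}
|\Gamma|+|\Gamma'|\lesssim1,\qquad|\nabla_x\nabla_y\Gamma|\lesssim|\Gamma''|+|\Gamma'|/r\lesssim r^{-1},
\end{equation}
with $r^{-\kappa}$ in place of $r^{-1}$ if $d=2$. The functions $\Gamma,\Gamma',\Gamma''$ converge for $r>0$, and $\Gamma(0)$ converges. None of these limits depends on the mollifiers.

For $d\geqslant3$ we also need
\[
D_b(x,y)\triangleq\int_{B(x,1)}\int_{B(y,1)}d(x,z)^{1-d}\,d(z,w)^{-b}\,d(w,y)^{1-d}\,dw\,dz .
\]
The usual rule for convolving power singularities gives, on bounded sets,
\begin{equation}\label{eq:Db}
D_b\lesssim1\quad(b<2),\qquad D_b(x,y)\lesssim d(x,y)^{2-b}\quad(2<b<3).
\end{equation}

\subsection{A convergence criterion}

Let $I_n$ denote the multiple Wiener integrals with respect to $\xi$, and let $\diamond$ be the Wick product, so that $I_m(f)\diamond I_n(g)=I_{m+n}(f\otimes g)$; see \cite{Jan97}. Put
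\[
e^{\diamond2X}\triangleq e^{2X}/\E e^{2X}=\sum_j\frac{2^j}{j!}X^{\diamond j}.
\]
Consider a family $G_\eps(x)=I_n(f^\eps_x)$, with kernels that are continuous in $x$ and not necessarily symmetric. We say that it is \emph{of class} $\cG(\theta)$ if $\langle f_x^\eps,f_y^{\eps'}\rangle$ is $O(d(x,y)^{-\theta})$ on bounded sets, uniformly in $\eps,\eps'$, and converges for $x\ne y$ as $\eps,\eps'\to0$. The Wick product of families of classes $\cG(\theta_1)$ and $\cG(\theta_2)$ is of class $\cG(\theta_1+\theta_2)$.

\begin{lem}\label{lem:criterion}
Let $G_\eps$ be of class $\cG(\theta)$ with $\theta<d$, and let $s<-\theta/2$. Then $G_\eps$ and $e^{\diamond2X_\eps}\diamond G_\eps$ are tight in $\cC^s$, and converge there in probability as $\eps\to0$.
\end{lem}
\begin{proof}
For a test function $\varphi$, let $T_j\triangleq\frac{2^j}{j!}\langle X^{\diamond j}\diamond G,\varphi\rangle$. Symmetrisation does not increase the norm of a kernel, and $\Gamma$ is bounded. Hence
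\[
\E T_j^2\leqslant\frac{C^{j+1}(n+j)!}{j!^2}\iint|\varphi(x)||\varphi(y)|\,d(x,y)^{-\theta}\,dx\,dy .
\]
Hypercontractivity gives $\|T_j\|_{L^p(\P)}\leqslant(p-1)^{(n+j)/2}\|T_j\|_{L^2(\P)}$ for $p\geqslant2$, and these bounds are summable in $j$. So, for test functions localised and $L^1$-normalised at scale $r$, all $L^p(\P)$-norms of $T_0$ and of $\sum_jT_j$ are $O(r^{-\theta/2})$. Kolmogorov's criterion and compact embedding give tightness in $\cC^s$.

For fixed $\varphi$, dominated convergence shows that the kernel of each $T_j$ is Cauchy as $\eps\to0$. Thus $T_0$ and $\sum_jT_j$ converge in $L^2(\P)$. Together with tightness, this proves the lemma.
\end{proof}

In each application below, convergence of the pairing follows by dominated convergence from that of $\Gamma,\Gamma',\Gamma''$. We therefore only record the bounds. The limits do not depend on the mollifier, since $\eta_\eps$ and $\eta_{\eps'}$ may be taken from different families.

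\subsection{The stochastic objects}

Put $\Xi\triangleq|\nabla X|^2-\E|\nabla X|^2=\nabla X\diamond\nabla X$. By isometry invariance, this expectation and those below do not depend on the point. We shall choose $W$ and $c_\eps$ so that $W$ converges in $\cC^{1/2-\kappa}$ and
\[
Z\triangleq e^{2W}\big(\Delta W+|\nabla W|^2+\xi_\eps-c_\eps\big)
\]
converges in $\cC^{-1/2-\kappa}$. The proposition then follows with $F\triangleq-\nabla(K*Z)$ and $F^0\triangleq\psi*Z$. Properties (i) and (ii) are immediate from the formulas, and (iii) follows from elliptic regularity.

\medskip
\textit{The case $d=2$.} By \eqref{eq:Gamma}, $\nabla X$ and $\Xi$ are of class $\cG(\kappa)$. Hence $X$ converges in $\cC^{1-\kappa}$ and $\Xi$ converges in $\cC^{-\kappa}$. Take $W\triangleq X$ and $c_\eps\triangleq\E|\nabla X|^2$. Then $Z=e^{2X}(\psi*\xi_\eps+\Xi)$ converges.

\medskip
\textit{The case $d\geqslant3$.} Put $Y\triangleq K*\Xi$ and $W\triangleq X+Y$. By \eqref{eq:Gamma} and \eqref{eq:Db}, the families $\nabla X$, $\Xi$ and $\nabla Y$ are of classes $\cG(1)$, $\cG(2)$ and $\cG(\kappa)$ respectively. Hence $X$ converges in $\cC^{1/2-\kappa}$ and $Y$ converges in $\cC^{1-\kappa}$. Take
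\[
c_\eps\triangleq\E|\nabla X|^2+\E|\nabla Y|^2+2c'_\eps,
\]
with $c'_\eps$ defined in Step 3. Then
\begin{equation}\label{eq:Z}
Z=e^{2W}\psi*(\xi_\eps+\Xi)+e^{2W}\big(|\nabla Y|^2-\E|\nabla Y|^2\big)+2e^{2Y}\cdot e^{2X}\big(\nabla X\cdot\nabla Y-c'_\eps\big).
\end{equation}
By the multiplication rule, it is enough to show that $|\nabla Y|^2-\E|\nabla Y|^2$ converges in $\cC^{-\kappa}$, and that $e^{2X}(\nabla X\cdot\nabla Y-c_\eps')$ converges in $\cC^{-1/2-\kappa}$.

\medskip
\textit{Step 1: the square of $\nabla Y$.} The fourth chaos component is $\nabla Y\diamond\nabla Y$, which is of class $\cG(\kappa)$. The second chaos component is
\[
4\sum_{i,j}\iint\nabla_xK(x,z)\cdot\nabla_xK(x,z')\;\nabla^i_z\nabla^j_{z'}\Gamma(z,z')\;\nabla^iX(z)\diamond\nabla^jX(z')\,dz\,dz' .
\]
Its pairing is bounded by the integral of the four factors $|\nabla K|$ against
\[
\frac1{d(z,z')d(w,w')}\cdot\frac1{d(z,w)d(z',w')}\leqslant\big(d(z,z')d(w,w')\big)^{-b}+\big(d(z,w)d(z',w')\big)^{-b'}.
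\]
Here we used Young's inequality with $b'=2+\kappa$ and its conjugate exponent $b<2$. By \eqref{eq:Db}, the integral is at most a constant times
\[
D_b(x,x)D_b(y,y)+D_{b'}(x,y)^2\lesssim d(x,y)^{-2\kappa}.
\]
Lemma~\ref{lem:criterion} gives the required convergence.

\medskip
\textit{Step 2: the product $\nabla X\cdot\nabla Y$.} We have $\nabla X\cdot\nabla Y=\nabla X\diamond\nabla Y+L$, where the first term is of class $\cG(1+\kappa)$ and
\[
L(x)=2\sum_{i,j}\int\nabla_x^iK(x,z)\;\nabla^i_x\nabla^j_z\Gamma(x,z)\;\nabla^jX(z)\,dz .
\]
Write $r=d(x,z)$. Since $|\nabla_xr|=1$, we have $\sum_i\nabla^i_xr\,\nabla^i_x\nabla_zr=0$. The kernel of $L$ is therefore
\[
2K'(r)\Gamma''(r)\,\nabla_zr=2\nabla_zm(r),\qquad m(r)\triangleq-\int_r^\infty K'\Gamma'' .
\]
By \eqref{eq:Gamma}, $|m(r)|\lesssim r^{1-d}$ uniformly in $\eps$, and $m$ converges locally uniformly on $(0,\infty)$. For fixed $\eps$, $\nabla m$ is integrable, so we may integrate by parts:
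\[
L=-2m*\Delta X=2m*(\xi_\eps-\psi*\xi_\eps).
\]
The covariance of $L$ is bounded by the convolution of $|\gamma|$ with a compactly supported kernel of order $r^{2-d}$. As $\alpha\leqslant3$, this is $O(r^{-1})$. Thus $L$ is of class $\cG(1)$.

\medskip
\textit{Step 3: multiplication by $e^{2X}$.} For a polynomial functional $G$ of $X$,
\begin{equation}\label{eq:wick}
e^{2X(x)}G=e^{2\Gamma(0)}\,e^{\diamond2X(x)}\diamond G^x,
\end{equation}
where $G^x$ is obtained by replacing $X(\cdot)$ with $X(\cdot)+2\Gamma(x,\cdot)$. To verify this, multiply both sides by a Wick exponential and apply the Cameron--Martin formula.

The shift does not change $\nabla X(x)$, because $\Gamma'(0)=0$ for $\eps>0$. It adds $4\nabla_z\Gamma(x,z)\cdot\nabla X(z)+4\Gamma'(r)^2$ to $\Xi(z)$. By symmetry about $x$, we have $\int\nabla_xK(x,z)\,\Gamma'(r)^2\,dz=0$. Hence the shift adds $4V(x)$ to $\nabla Y(x)$, where
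\[
V(x)\triangleq\int\nabla_xK(x,z)\;\big(\nabla_z\Gamma(x,z)\cdot\nabla X(z)\big)\,dz .
\]
The covariance of $V$ is $O(D_1)$, so $V$ is of class $\cG(0)$. Put $c'_\eps\triangleq4\,\E[\nabla X\cdot V]$. Then \eqref{eq:wick} gives
\[
e^{2X}\big(\nabla X\cdot\nabla Y-c'_\eps\big)=e^{2\Gamma(0)}\,e^{\diamond2X}\diamond\big(\nabla X\diamond\nabla Y+L+4\nabla X\diamond V\big).
\]
Each term in the last bracket is of class $\cG(1+\kappa)$. By Lemma~\ref{lem:criterion}, the right hand side is tight and converges in $\cC^{-1/2-\kappa}$. In view of \eqref{eq:Z}, this completes the proof. \qed

\end{document}
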